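\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem*{main}{Main Theorem}

\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\C}{\mathcal C}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\K}{\mathcal K}
\newcommand{\M}{\mathcal M}
\newcommand{\Q}{\mathcal Q}
\newcommand{\T}{\mathcal T}
\newcommand{\U}{\mathcal U}
\newcommand{\sH}{\mathcal H}
\newcommand{\sO}{\mathcal O}
\newcommand{\sP}{\mathcal P}
\newcommand{\sS}{\mathcal S}
\newcommand{\bS}{\overline{\mathcal S}}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spin}{Spin}

\begin{document}
\title{Monads and Low Rank Vector Bundles on Quadrics}
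\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that on a smooth quadric $\Q_n$ with $n\geq 44$ every vector bundle without inner cohomology and of rank less than $2\lfloor n/2\rfloor$ is a sum of line bundles. The bound on the rank is optimal, and it is the bound of Mohan Kumar, Peterson and Rao for $\mathbb P^n$. The statement fails on $\Q_{10}$, where there is an indecomposable example of rank $9$. For every $n\geq4$ we prove splitting in rank less than $\lfloor n/2\rfloor$, and we find the optimal bound when $H^1_*$ also vanishes.
\end{abstract}

\section*{Introduction}

Let $\E$ be a vector bundle on the complex projective space $\mathbb P^n$ or on a smooth complex quadric $\Q_n$, with $n\geq4$, and put $H^i_*(\E)=\bigoplus_tH^i(\E(t))$. We say that $\E$ \emph{splits} if it is a sum of line bundles. A construction of Horrocks (see \cite{Ho}, \cite{BH}) presents $\E$ as the homology of a monad
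$$0\to\A\xrightarrow{\alpha}\B\xrightarrow{\beta}\C\to0 .$$
Here $\alpha$ is injective on every fibre, $\beta$ is surjective, and $\A$ and $\C$ split. The only intermediate cohomology left in $\B$ is the \emph{inner cohomology} $H^2_*(\E),\dots,H^{n-2}_*(\E)$. With these monads Mohan Kumar, Peterson and Rao \cite{KPR} showed that a bundle on $\mathbb P^n$ without inner cohomology splits if its rank is less than $n$ ($n$ even) or less than $n-1$ ($n$ odd).

On $\Q_n$ the bundle $\B$ may contain spinor bundles, and there are exceptions. Malaspina \cite{M1} classified the non-split bundles of rank $2$ without inner cohomology. Up to a twist they are the spinor bundles on $\Q_4$, the bundles associated to two disjoint planes of $\Q_4$, and the Cayley bundles on $\Q_5$. In \cite{M2} he classified those of rank $3$, which occur only for $n\leq6$. In higher rank the criteria that we know require further vanishings. The one in \cite[Section 2]{M1} assumes $H^1_*(\E\otimes\sS)=0$ for every spinor bundle $\sS$, which excludes the spinor summands of $\B$ by hypothesis. The Evans--Griffith criterion of Ballico and Malaspina \cite{BM} assumes $H^i_*(\E)=0$ for $1\leq i<\rk\E$ and for $i=n-1$.

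Our aim is to treat arbitrary rank with no additional hypothesis on the bundle.

\begin{main}
Let $n\geq44$ and let $\E$ be a vector bundle on $\Q_n$, with $\rk\E<n$ if $n$ is even and $\rk\E<n-1$ if $n$ is odd. Then $\E$ splits if and only if
$$H^2_*(\E)=\dots=H^{n-2}_*(\E)=0 .$$
Both bounds on the rank are optimal.
\end{main}

The classifications in rank $2$ and $3$ suggest that this should hold for all $n\geq7$, but it does not. We prove the following for every $n\geq4$.
\begin{enumerate}
\item The least rank of a non-split bundle on $\Q_n$ with $H^1_*=\dots=H^{n-2}_*=0$ is $n$, except for $n=4,5,6,10$, where it is $2,3,3,9$ respectively. In particular $\Q_{10}$ carries an indecomposable bundle of rank $9$ without inner cohomology.
\item A bundle on $\Q_n$ without inner cohomology splits if its rank is less than $\lfloor n/2\rfloor$.
\end{enumerate}
We do not know whether the Main Theorem holds for $7\leq n\leq43$, $n\neq10$.

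The first section contains the facts about monads that we need. In the second we show that a spinor summand of $\B$ produces cohomology in the exterior powers of $\E$, and we deduce the two statements above. In the third we prove the Main Theorem. There we compare two complementary exterior powers, an idea taken from \cite{KPR}. On a quadric this gives no contradiction, but it confines the slopes in the monad of a smallest counterexample to an interval of length $n$. Since a spinor bundle has rank exponential in $n$, we can then show that $c_n(\E)\neq0$.

The special behaviour of the spinor bundles on $\Q_{10}$ was found by Lopez, Mu\~noz and Sierra \cite{LMS} in their study of non-big Ulrich bundles (see Remark \ref{rLMS}).

\section{Monads on Quadrics}

Throughout the paper
$$n\geq4,\qquad k=\lfloor n/2\rfloor,\qquad N=2^{\lfloor (n-1)/2\rfloor}.$$
Since $\mathrm{Pic}(\Q_n)=\mathbb Z$, we regard $c_1$ as an integer, and the slope of a bundle is $c_1/\rk$. A bundle is ACM if $H^i_*=0$ for $0<i<n$.

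We recall the following from \cite{Ot}. There is one spinor bundle if $n$ is odd, and there are two if $n$ is even. If $\sS$ is a spinor bundle, we write $\bS$ for the other one, with $\bS=\sS$ for odd $n$. The bundle $\sS$ is homogeneous, stable and ACM, of rank $N$ and slope $-1/2$, and $\sS^\vee(-1)$ is again a spinor bundle. There is an equivariant non-split exact sequence
\begin{equation}\label{spin}
0\to\sS\to\sO^{2N}\to\bS(1)\to0 .
\end{equation}
By Kn\"orrer's theorem \cite{Kn}, every ACM bundle on $\Q_n$ is a sum of line bundles and twisted spinor bundles.

\begin{definition}
A bundle $\E$ on $\Q_n$ is without inner cohomology if $H^i_*(\E)=0$ for $2\leq i\leq n-2$. A minimal monad for such a bundle is a monad
$$0\to\A\xrightarrow{\alpha}\B\xrightarrow{\beta}\C\to0$$
with homology $\E$, in which $\A$ and $\C$ are sums of line bundles, $\B$ is a sum of line bundles and twisted spinor bundles, and no component of $\alpha$ or $\beta$ is an isomorphism between line bundles.
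\end{definition}

Minimal monads exist (see \cite{M1}). Indeed, generators of $H^1_*(\E)$ give an extension $0\to\E\to\E_1\to\C\to0$ with $H^i_*(\E_1)=0$ for $1\leq i\leq n-2$. Generators of $H^1_*(\E_1^\vee)$ then give $0\to\A\to\B\to\E_1\to0$ with $\B$ ACM. Finally one cancels any components that are isomorphisms. If $H^1_*(\E)=0$ we may take $\C=0$. The dual of a minimal monad for $\E$ is a minimal monad for $\E^\vee$.

We place $\A,\B,\C$ in degrees $-1,0,1$, and the word \emph{summand} refers to fixed decompositions of these three bundles. All summands are stable, so there is no non-zero map from a summand to one of smaller slope.

\begin{lemma}\label{lline}
Let $\E$ be a non-split bundle without inner cohomology, of rank $r<n$. Suppose that in a minimal monad $\beta$ vanishes on a summand $\sO(t)$ of $\B$. Then there is a non-split bundle $\E'$ of rank $r-1$ with $H^i_*(\E')\cong H^i_*(\E)$ for $1\leq i\leq n-2$.
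\end{lemma}

\begin{proof}
The summand gives a map $\sO(t)\to\E$. Suppose that it vanishes somewhere, and let $Z$ be a reduced irreducible component of its zero locus. Then $\dim Z\geq n-r\geq1$. Over $Z$ the inclusion $\sO(t)\to\B$ factors through the subbundle $\A$, so the identity of $\sO_Z(t)$ factors as
$$\sO_Z(t)\to\A_{|Z}\to\sO_Z(t),$$
where the second map is a component of $\alpha$. The first map has no component in the summands of degree less than $t$, because $\dim Z\geq1$. The second vanishes on the summands of degree at least $t$, by minimality. This is absurd.

Hence $\E'=\E/\sO(t)$ is a bundle, and it has the stated cohomology. If it were split, then $\E$ would be split too.
\end{proof}

\begin{lemma}\label{lvan}
Let $\E$ be a bundle without inner cohomology, with a minimal monad. Let $c$ be an integer such that the summands of $\B$ have slope $<c$ and those of $\C$ have slope $\leq c$. Let $i,j\geq0$ and $i+j<n$.
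\begin{enumerate}
\item If $\T$ is $\sO$ or a tensor product of spinor bundles, and $t+jc+i<0$, then $H^i(\E^{\otimes j}\otimes\T(t))=0$.
\item If $\B$ splits and $i>j$, then $H^i_*(\E^{\otimes j})=0$.
\item If $\sO(c)$ is a summand of $\C$ and the summands of $\B$ have slope $\leq c-1$, then $H^k((\wedge^k\E)(-kc))\neq0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\K^\bullet$ be a complex of split bundles with $\K^p=0$ for $p<-j$. The spectral sequence $H^q(\K^p)\Rightarrow\mathbb H^{p+q}(\K^\bullet)$ has only the rows $q=0$ and $q=n$. Therefore the natural map
\begin{equation}\label{edge}
H^i(\Gamma(\K^\bullet))\to\mathbb H^i(\K^\bullet)
\end{equation}
is bijective if $i+j<n$, and is still injective if $i+j=n$. Applying this to the twists of the $j$-th tensor power of the monad gives part 2.

Splicing the sequences (\ref{spin}) gives a resolution
$$0\to\sS(m)\to\sO(m)^{2N}\to\sO(m+1)^{2N}\to\cdots .$$
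We resolve the spinor summands of $\B$ in this way and keep its line bundle summands, obtaining $0\to\B\to\B^0\to\B^1\to\cdots$. Since $\B^0/\B$ is ACM, $\beta$ extends to $\B^0$. The complex
$$\F^\bullet:\qquad 0\to\A\to\B^0\to\B^1\oplus\C\to\B^2\to\cdots,$$
whose differential is zero on $\C$, contains the monad as a subcomplex with acyclic quotient. So it is quasi-isomorphic to $\E$. It is locally split, hence its tensor powers are quasi-isomorphic to those of $\E$.

Each summand of $\A$ maps non-trivially to $\B$, and so has degree at most $c-1$. Thus $\F^p$ is a sum of line bundles of degree at most $c+p$, for all $p\geq-1$. Similarly $\T$ has a right resolution whose $p$-th term is a sum of copies of $\sO(p)$. It follows that $\E^{\otimes j}\otimes\T(t)$ is represented by a complex $\K^\bullet$ as above in which the summands of $\K^i$ have degree at most $t+jc+i$. Part 1 follows from (\ref{edge}).

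In the situation of part 3, the summands of $\F^0$ have degree at most $c-1$. The section $1$ of $\sO\subset\C(-c)$ is a cocycle and defines $\xi\in H^1(\E(-c))$. The cup power $\xi^{\otimes k}$ is represented by the section $1$ of the corresponding summand $\sO$ of $(\F^\bullet(-c))^{\otimes k}$. Only line bundles of negative degree map non-trivially to this summand, so this section is not a coboundary. As $2k\leq n$, the injectivity of (\ref{edge}) gives $\xi^{\otimes k}\neq0$. Since $\xi$ has odd degree, $\xi^{\otimes k}$ lies in the direct summand $H^k((\wedge^k\E)(-kc))$.
\end{proof}

\section{Two Splitting Criteria on $\Q_n$}

We put
$$d(4)=2,\qquad d(5)=d(6)=3,\qquad d(10)=9,\qquad d(n)=n\ \text{ otherwise.}$$
Let $W=\mathbb C^n$ be the standard representation of $\Spin(n)$. Let $\Delta$ be the spin representation if $n$ is odd, and a half-spin representation if $n$ is even, so that $\dim\Delta=N$. We write $wu$ for the Clifford product of $w\in W$ and $u\in\Delta$ (see \cite[Lecture 20]{FH}). We begin with two classical facts of linear algebra.

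\begin{lemma}\label{lcliff}
\begin{enumerate}
\item The maximum of $\dim Wu$ over $u\in\Delta$ is $d(n)$.
\item There are $u\in\Delta$ and $\varphi\in\Delta^\vee$ such that the skew form $(v,w)\mapsto\varphi(vwu-wvu)$ on $W$ has rank $2k$.
\end{enumerate}
\end{lemma}

\begin{proof}
A reflection exchanges the two half-spin representations, so it suffices to treat one. Write $W=Y\oplus Y^\vee$ or $W=Y\oplus Y^\vee\oplus\mathbb C$, with $Y$ isotropic of dimension $k$. Then $\Delta$ is $\wedge^{\rm even}Y$ or $\wedge^\bullet Y$ respectively, with $Y$ acting by wedge product and $Y^\vee$ by contraction.

1. For $n=4$, $W$ is the space of linear maps between the two half-spin representations, which have dimension $2$. For $n=6$ we have $\Delta=\mathbb C^4$ and $W=\wedge^2\Delta$, and the annihilator of $u\neq0$ is the isotropic $3$-space $u\wedge\Delta$. For $n=5$, $W$ is a non-degenerate hyperplane of this $\wedge^2\Delta$, and it meets $u\wedge\Delta$ in dimension $2$. For $n=8$ and $n=7$, Clifford multiplication is the multiplication of complex octonions by octonions, respectively by imaginary octonions, and we take $u=1$.

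In general, a non-zero $w$ that kills a non-zero spinor is isotropic, and its kernel on $\Delta$ has dimension $N/2$. So the spinors with non-zero annihilator form a set of dimension at most $n-2+N/2$. This is less than $N$ for $n=9$ and for $n\geq11$.

Let $n=10$. Restricting to $\mathbb C^9\subset W$ shows that the maximum is at least $9$. For $\omega\in\wedge^2Y$, the wedge product with $\exp\omega$ is the action of an element of the complex spin group. Hence a general spinor can be moved to $u_0+u_4\in\wedge^0Y\oplus\wedge^4Y$. As $\dim Y=5$, the element $u_4$ is decomposable, so some non-zero element of $Y^\vee$ kills $u_0+u_4$. The maximum is therefore $9$.

2. Take $u=1\in\wedge^0Y$ and let $\varphi$ be the projection on $\wedge^0Y$. Choose dual bases $y_i$, $y_i^*$ of $Y$, $Y^\vee$, together with an orthogonal vector if $n$ is odd. The commutator $[y_i,y_i^*]$ multiplies $u$ by a non-zero scalar. The commutator of any other pair of distinct basis vectors has non-zero weight, and so sends $u$ into $\ker\varphi$.
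\end{proof}

The quadric is homogeneous under the compact group $\Spin(n+2)$, and the stabilizer of a point $x$ is covered by $\Spin(n)\times\Spin(2)$. Under $\Spin(n)$, the tangent space $T_x$ and its conjugate are isomorphic to $W$, and the fibres of $\sS$ and $\bS$ are the spin or half-spin representations (see \cite{Ot}). The circle $\Spin(2)$ acts by a character on the fibre of each twisted spinor bundle, and by a non-trivial character on $T_x$. We shall use two consequences. The second is standard on Hermitian symmetric spaces (compare \cite{Ko}).

\begin{remark}\label{rinv}
\begin{enumerate}
\item Applying $\bar\partial$ to an invariant smooth splitting of (\ref{spin}) represents its extension class by a non-zero invariant $(0,1)$-form. At $x$ this is an equivariant map $W\otimes\bS_x\to\sS_x$, hence a non-zero multiple of Clifford multiplication.
\item Let $\F$ be a homogeneous bundle on whose fibre $\Spin(2)$ acts by a character. Then a non-zero invariant $(0,m)$-form with values in $\F$ is not $\bar\partial$-exact. Otherwise, by averaging, it would be $\bar\partial$ of an invariant $(0,m-1)$-form. But the action of $\Spin(2)$ shows that non-zero invariant $(0,q)$-forms exist for at most one $q$.
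\end{enumerate}
\end{remark}

\begin{lemma}\label{lspin}
Let $\E$ be a bundle without inner cohomology, and suppose that $\sS(t)$ is a summand of $\B$ in a minimal monad for $\E$.
\begin{enumerate}
\item There is a tensor product $\T$ of spinor bundles such that $$H^k(\wedge^k\E\otimes\T(-kt))\neq0 .$$
\item If the component $\A\to\sS(t)$ of $\alpha$, or the component $\sS(t)\to\C$ of $\beta$, is zero, then $\rk\E\geq d(n)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\U=\bS(t+1)$ and $\U'=\bS(t-1)$. Let
$$e\in\Ext^1(\U,\sS(t)),\qquad e'\in\Ext^1(\sS(t),\U')$$
be the classes of the twisted sequences (\ref{spin}). We regard them as elements of $\Ext^1(\U,\B)$ and $\Ext^1(\B,\U')$. Since $\Ext^1(\U,\C)=0$, the class $e$ lifts to $\Ext^1(\U,\ker\beta)$. Let $\xi\in\Ext^1(\U,\E)$ be the image of a lift. Since $\Ext^1(\A,\U')=0$, the restriction of $e'$ to $\ker\beta$ comes from a class $\eta\in\Ext^1(\E,\U')$. By construction
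$$\eta\circ\xi=e'\circ e .$$
Let $\xi_j$ be the restriction of $\xi^{\otimes j}$ to the symmetric tensors $S^j\U\subset\U^{\otimes j}$. As $\xi$ has odd degree,
$$\xi_j\in\Ext^j(S^j\U,\wedge^j\E).$$

1. By Remark \ref{rinv}, $e'\circ e$ is represented by an invariant $(0,2)$-form $\omega$ whose value on $u\in\U_x$ is a non-zero constant times $(v,w)\mapsto vwu-wvu$. Up to sign, $\eta^{\otimes k}\circ\xi_k$ is represented by the restriction of $\omega^{\otimes k}$ to $S^k\U$, where we take the wedge product of the forms and the tensor product of the values. With $u$ and $\varphi$ as in Lemma \ref{lcliff}(2),
$$\varphi^{\otimes k}\bigl(\omega^{\otimes k}(u^{\otimes k})\bigr)=\bigl(\varphi(\omega(u))\bigr)^{\wedge k}\neq0 .$$
So this invariant form is not zero, and by Remark \ref{rinv} it is not exact. Hence $\xi_k\neq0$. Now $S^k\U$ is a direct summand of $\U^{\otimes k}$, and $\U^\vee(t)$ is a spinor bundle. We take $\T=(\U^\vee(t))^{\otimes k}$.

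2. By duality we may assume that $\A\to\sS(t)$ is zero. The projection $\B\to\sS(t)$ then induces $p:\E\to\sS(t)$, and $p\circ\xi=e$. So $p^{\otimes j}\circ\xi_j$ is represented by an invariant $(0,j)$-form. Its value on $u^{\otimes j}$ is a non-zero constant times the $j$-th exterior power of the linear map $w\mapsto wu$. For $j=d(n)$ and general $u$ this is not zero, by Lemma \ref{lcliff}(1). As before $\xi_j\neq0$, and so $\wedge^{d(n)}\E\neq0$.
\end{proof}

We can now prove the two criteria that hold in every dimension.

\begin{theorem}\label{tone}
Let $\E$ be a bundle on $\Q_n$ with $H^i_*(\E)=0$ for $1\leq i\leq n-2$. If $\rk\E<d(n)$, then $\E$ splits. Moreover there is an indecomposable bundle $\sP_n$ of rank $d(n)$ with these vanishings, given by a sequence
$$0\to\sO^{N-d(n)}\to\bS(1)\to\sP_n\to0 .$$
\end{theorem}

\begin{proof}
Let $\E$ be a counterexample of least rank, and take a minimal monad with $\C=0$. By Lemma \ref{lline}, $\B$ has no line bundle summand. By Lemma \ref{lspin}(2), it has no spinor summand. So $\B=0$, which is absurd.

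For the example, let $Z\subset\mathbb C^{2N}$ be the union of the fibres $\sS_x$ in (\ref{spin}). It is a closed cone, and it is the image of the total space of $\sS$. At a point $(x,u)$, the image of the differential of this map contains $\sS_x$. Modulo $\sS_x$, it is the image of $T_x\otimes u$ under the second fundamental form $T_x\otimes\sS_x\to\bS(1)_x$. This form is equivariant, and it is not zero because $\sS_x$ is not constant. So it is a non-zero multiple of Clifford multiplication. By generic smoothness and Lemma \ref{lcliff}(1),
$$\dim Z=N+d(n).$$
A general subspace of $\mathbb C^{2N}$ of dimension $N-d(n)$ therefore meets $Z$ only in $0$, and it defines a trivial subbundle of $\bS(1)$.

The quotient $\sP_n$ has the required vanishings. It does not split, since $\bS(1)$ does not. It is indecomposable, because its proper direct summands would split by the first part.
\end{proof}

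\begin{remark}\label{rLMS}
The bundles $\sP_5$ and $\sP_6$ are the rank $3$ bundles of \cite{Ot}. On $\Q_{10}$ we obtain
$$0\to\sO^7\to\bS(1)\to\sP_{10}\to0,$$
with $\sP_{10}$ of rank $9$. The inequality $\dim Z<N+n$ says that the globally generated bundle $\sS^\vee$ is not big. That for $n\geq4$ this happens exactly when $n=4,5,6,10$ is contained in \cite[Theorem 1]{LMS}, and the existence of $\sP_{10}$ can also be deduced from there.
\end{remark}

\begin{theorem}\label{thalf}
A bundle on $\Q_n$ without inner cohomology and of rank less than $k=\lfloor n/2\rfloor$ splits.
\end{theorem}

\begin{proof}
Let $\E$ be a counterexample of least rank, with a minimal monad. Since $\wedge^k\E=0$, the bundle $\B$ splits by Lemma \ref{lspin}(1). By Lemma \ref{lline}, $\beta$ is non-zero on every summand of $\B$, so $\C\neq0$. If $c$ is the largest degree in $\C$, then by minimality the summands of $\B$ have degree at most $c-1$. Lemma \ref{lvan}(3) gives $\wedge^k\E\neq0$, a contradiction.
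\end{proof}

This bound is sharp for $n=4,5,6$, as the spinor bundles, the Cayley bundles and $\sP_6$ show. In rank $2$ we recover the non-existence result of \cite{M1} for $n>5$.

\section{Low Rank Bundles without Inner Cohomology}

The essential case of the Main Theorem is that of even dimension.

\begin{theorem}\label{teven}
Let $n=2k\geq44$. A bundle on $\Q_n$ without inner cohomology and of rank less than $n$ splits.
\end{theorem}

Suppose that this is false. Until the end of the proof we fix a counterexample $\E$ of least rank $r$, and a minimal monad $\M$ for it. We put $\mu=c_1(\E)/r$. Then $\E^\vee$ is also a counterexample of least rank, and $k\leq r<2k$ by Theorem \ref{thalf}.

By Lemmas \ref{lline} and \ref{lspin}(2), applied to $\E$ and to $\E^\vee$, every summand of $\B$ maps non-trivially to $\C$ and receives a non-zero map from $\A$. Let $a$ be the least degree in $\A$ and $c$ the largest degree in $\C$. By minimality, the slopes of the summands of $\B$ lie strictly between $a$ and $c$. It follows that all the slopes in $\M$ lie in $[a,c]$. Lemma \ref{lvan} applies to $\E$ with the integer $c$, and to $\E^\vee$ with the integer $-a$.

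\begin{lemma}\label{lslopes}
\begin{enumerate}
\item $\B$ has a spinor summand.
\item $c-\mu\leq k$ and $\mu-a\leq k$.
\item Every subsheaf $\F\subset\E$ satisfies $c_1(\F(-c))\leq0$ and $c_1(\F(-a))\leq c_1(\E(-a))$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\B$ has a summand $\sS(c)$ we apply Lemma \ref{lspin}(1). Otherwise its slopes are at most $c-1$, and we apply Lemma \ref{lvan}(3). In both cases
$$H^k(\wedge^k\E\otimes\T(-kc))\neq0,$$
where $\T$ is a tensor product of spinor bundles in the first case and $\T=\sO$ in the second. Put $l=r-k$, so that $0\leq l<k$. Since $\wedge^k\E\cong(\wedge^l\E^\vee)(r\mu)$, we get
$$H^k\bigl((\E^\vee)^{\otimes l}\otimes\T(r\mu-kc)\bigr)\neq0 .$$
Note that $k+l<n$. If $\B$ were split, this would contradict Lemma \ref{lvan}(2). This proves part 1, which is also proved in \cite[Section 1]{M1}.

Lemma \ref{lvan}(1) gives $r\mu-kc-la+k\geq0$. With $x=c-\mu$ and $y=\mu-a$, this inequality and the dual one read
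$$kx\leq k+ly,\qquad ky\leq k+lx .$$
Hence $(k-l)\max(x,y)\leq k$, which proves part 2.

A subsheaf $\F$ of rank $j\geq1$ gives a non-zero section of $(\wedge^j\E)(-c_1(\F))$. As $j<n$, Lemma \ref{lvan}(1) with $i=0$ gives $c_1(\F)\leq jc$. The same argument for $(\E/\F)^\vee\subset\E^\vee$ gives $c_1(\E/\F)\geq(r-j)a$, since torsion can only increase $c_1$. This proves part 3.
\end{proof}

We now describe the Chern character of $\E$. Let $h$ be the hyperplane class, and let $\varepsilon$ be the difference of the classes of the two families of $k$-planes. The ring $H^*(\Q_n,\mathbb R)$ has basis $1,h,\dots,h^n,\varepsilon$, with
$$h\varepsilon=0,\qquad\varepsilon^2=(-1)^kh^n,\qquad\deg h^n=2 .$$
Put
$$\tau(z)=\frac{\tanh(z/2)}{z/2}=\sum_{m\geq1,\ m\ \rm odd}\frac{8}{\pi^2m^2+z^2}=\sum_{i\ \rm even}\tau_iz^i .$$
Then $\tau_0=1$ and $\tau_2=-1/12$, and the partial fraction expansion shows that $|\tau_i|\leq\pi^{-i}$.

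The point of the next lemma is the positivity of the two measures. They play a role similar to that of the spectrum of Barth and Elencwajg \cite{BE}.

\begin{lemma}\label{lch}
Let $b\geq1$ be the number of spinor summands of $\B$. Then
\begin{align*}
e^{-\mu h}\ch(\E)={}&r_+e^{(c-\mu)h}+r_-e^{(a-\mu)h}\\
&-h^2\int e^{vh}\,d\gamma_1(v)-h^2\tau(h)\int e^{vh}\,d\gamma_2(v)+\theta\varepsilon .
\end{align*}
Here $r_\pm\geq0$ are real numbers with sum $r$, the $\gamma_i$ are non-negative measures on $[-k,k]$, the mass of $\gamma_2$ is $2^{k-3}b$, and $|\theta|\leq b/2$.
\end{lemma}

\begin{proof}
The two sequences (\ref{spin}) give $(1+e^h)(\ch\sS+\ch\bS)=4N$. A reflection of $\Q_n$ exchanges $\sS$ and $\bS$, fixes $h$ and changes the sign of $\varepsilon$. Hence $\ch\sS-\ch\bS=\lambda\varepsilon$ for some $\lambda$. The two spinor bundles are exceptional and mutually orthogonal \cite{Ka}, so the Euler form takes the value $2$ on $[\sS]-[\bS]$. Riemann--Roch gives $2\lambda^2=2$. Thus $\ch\sS=2N/(1+e^h)\pm\varepsilon/2$, which we rewrite as
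\begin{equation}\label{chS}
\ch\sS(t)=\frac N2\bigl(e^{th}+e^{(t-1)h}\bigr)-\frac N4\,h^2\tau(h)\int_{t-1}^te^{vh}\,dv\pm\frac\varepsilon2 .
\end{equation}
If $\sS(t)$ is a summand of $\B$, then $[t-1,t]\subset[a,c]$. By Lemma \ref{lslopes}(2), translation by $-\mu$ takes $[a,c]$ into $[-k,k]$. So the last two terms of (\ref{chS}), summed over the spinor summands, provide $\gamma_2$ and $\theta$.

The rest of $\ch\B-\ch\A-\ch\C$ has the form $\sum_{s=a}^cm_se^{sh}$, where each $\sS(t)$ is counted as $N/2$ copies of $\sO(t)\oplus\sO(t-1)$. For an integer $t$ put
$$f(t)=\sum_sm_s\max(s-t,0).$$
Then $f(t)=0$ for $t\geq c$, and $f(t)=c_1(\E(-t))$ for $t\leq a$. We claim that
\begin{equation}\label{chord}
f(t)\leq\frac{c-t}{c-a}\,f(a)\qquad\text{for }a\leq t\leq c .
\end{equation}

The summands of slope $>t$ form a subcomplex $\M_t$ of $\M$, and $f(t)$ is the alternating sum of the first Chern classes of the terms of $\M_t(-t)$. Since $\sH^{-1}(\M_t)=0$,
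$$f(t)=c_1\bigl(\sH^0(\M_t)(-t)\bigr)-c_1\bigl(\sH^1(\M_t)(-t)\bigr).$$
The sheaf $\sH^1(\M_t)(-t)$ is globally generated, so it has $c_1\geq0$. The kernel of $\sH^0(\M_t)\to\E$ is $\sH^{-1}(\M/\M_t)$. This is a subsheaf of a sum of line bundles of degree at most $t$, so its twist by $-t$ has $c_1\leq0$. If $\F\subset\E$ is the image of $\sH^0(\M_t)$, we conclude that $f(t)\leq c_1(\F(-t))$. By Lemma \ref{lslopes}(3), the affine function $s\mapsto c_1(\F(-s))$ is at most $f(a)$ at $s=a$, and at most $0$ at $s=c$. This proves (\ref{chord}).

Put $r_+=r(\mu-a)/(c-a)$ and $r_-=r(c-\mu)/(c-a)$. These are non-negative by Lemma \ref{lslopes}(3), applied to $\F=0$ and $\F=\E$. The function
$$g(t)=r_+\max(c-t,0)+r_-\max(a-t,0)-f(t)$$
vanishes unless $a<t<c$, and it is non-negative by (\ref{chord}). Since $m_t=f(t+1)-2f(t)+f(t-1)$, we have
$$\sum_sm_se^{sh}=r_+e^{ch}+r_-e^{ah}-(e^h-2+e^{-h})\sum_tg(t)e^{th}.$$
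Finally
$$(e^h-2+e^{-h})e^{th}=h^2\int_{t-1}^{t+1}(1-|v-t|)e^{vh}\,dv ,$$
and translating by $-\mu$ we obtain $\gamma_1$.
\end{proof}

The last ingredient is an elementary estimate. No bound on $q_3$ is assumed in it.

\begin{lemma}\label{lseries}
Let $q_2,\dots,q_{2k}$ be real numbers with $D=q_2>0$, and put $\rho=\sqrt{k/D}$. Suppose that
$$\max(-q_4,0)\,\rho^4+\sum_{j=5}^{2k}|q_j|\rho^j\leq0.41 .$$
Then the coefficient of $z^{2k}$ in $\exp(\sum_{j\geq2}q_jz^j)$ is greater than $D^k/(4\,k!)$.
\end{lemma}

\begin{proof}
Replacing $z$ by $-z$ if necessary, we may assume that $q_3\geq0$. Put
$$R=\exp\bigl(Dz^2+\max(q_4,0)z^4\bigr),\qquad P=R\exp(q_3z^3).$$
Let $R_j$ and $P_j$ be their coefficients, taken to be zero for $j<0$. They are non-negative, and $P_{2k}\geq D^k/k!$. Differentiating $P$ gives $jP_j\geq2DP_{j-2}$, so
\begin{equation}\label{evenP}
P_{2k-i}\leq\rho^iP_{2k}\qquad\text{for even }i\geq0 .
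\end{equation}
For $m\geq1$ we have $2m/(m+1)\geq1$, and the inequality of arithmetic and geometric means gives
$$\frac{q_3^m}{m!}\leq\frac1{\sqrt2}\left(\rho^{-3}\frac{q_3^{m-1}}{(m-1)!}+\rho^3\frac{q_3^{m+1}}{(m+1)!}\right).$$
Let $j$ be odd. Multiplying by $R_{j-3m}$ and summing over odd $m$, we get
$$P_j\leq\frac1{\sqrt2}\bigl(\rho^{-3}P_{j-3}+\rho^3P_{j+3}\bigr).$$
Together with (\ref{evenP}), this shows that $P_{2k-i}\leq\sqrt2\,\rho^iP_{2k}$ for all $i\geq3$.

The series in the statement equals $P\cdot(1+\sum_{i\geq4}w_iz^i)$, where by hypothesis $\sum|w_i|\rho^i\leq e^{0.41}-1$. Its coefficient of $z^{2k}$ is therefore at least
$$P_{2k}\bigl(1-\sqrt2\,(e^{0.41}-1)\bigr)>\frac{P_{2k}}4 ,$$
which proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teven}]
For $1\leq j\leq n$, let $q_j$ be $(-1)^{j-1}(j-1)!$ times the coefficient of $h^j$ in $e^{-\mu h}\ch(\E)$. Then $q_1=0$. If $x_1,\dots,x_r$ are the Chern roots of $\E$, Newton's identities give
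$$\prod_{i=1}^r(1+x_i-\mu h)=\exp\Bigl(\sum_{j\geq2}q_jh^j+(-1)^{k-1}(k-1)!\,\theta\varepsilon\Bigr).$$
The left side vanishes in degree $n$, because $r<n$. Let $\Phi$ be the coefficient of $z^{2k}$ in $\exp(\sum q_jz^j)$. Using $h\varepsilon=0$ and $\varepsilon^2=\pm h^n$, we obtain
\begin{equation}\label{upper}
|\Phi|=\frac12\,(k-1)!^2\,\theta^2\leq\frac{b^2(k-1)!^2}{8}.
\end{equation}

We now check the hypothesis of Lemma \ref{lseries}. Let $G\geq2^{k-3}b$ be the mass of $\gamma_1+\gamma_2$. In Lemma \ref{lch}, the first two terms contribute at most $2k^{j+1}/j$ to $|q_j|$. For $j\geq2$, the two integrals contribute to $q_j$ the amount
$$(-1)^j(j-1)\left(\int v^{j-2}d\gamma_1+\sum_{\substack{0\leq i\leq j-2\\ i\ \rm even}}\tau_i\frac{(j-2)!}{(j-2-i)!}\int v^{j-2-i}d\gamma_2\right).$$
Since $|v|\leq k$, $\tau_2=-1/12$ and $|\tau_i|\leq\pi^{-i}$, it follows that
$$D:=q_2\geq G-k^3,\qquad q_4\geq-\frac{k^5+G}2,$$
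and that for $5\leq j\leq2k$
$$|q_j|\leq(j-1)k^{j-2}\Bigl(\lambda_jG+\frac{k^3}{10}\Bigr),\qquad\text{where }\lambda_j=\Bigl(1-\frac{(j-2)^2}{\pi^2k^2}\Bigr)^{-1}.$$
Here $\lambda_5<1.01$, and $\lambda_j<1.7$ for all $j\leq2k$.

For $k\geq22$ we have $2^{k-3}\geq49k^3$. Hence
$$D\geq48k^3,\qquad G\leq\tfrac{49}{48}D .$$
Put $\rho=\sqrt{k/D}$ and $s=k\rho$. Then $s^2=k^3/D\leq1/48$, so $s<0.145$. Moreover
$$ks^3\leq k\bigl(\tfrac{49}{48}\,k^3\,2^{3-k}\bigr)^{3/2}<0.067,$$
since the middle term is decreasing for $k\geq22$ and is less than $0.066$ at $k=22$. As $k^{j-2}D\rho^j=ks^{j-2}$, we get
\begin{align*}
\max(-q_4,0)\,\rho^4&\leq\tfrac12ks^4+s^2/k<0.01,\\
|q_5|\rho^5&\leq1.04\cdot4ks^3<0.28,\\
\sum_{j=6}^{2k}|q_j|\rho^j&\leq1.75\,k\sum_{j\geq6}(j-1)s^{j-2}\leq1.75\cdot\frac{5ks^4}{(1-s)^2}<0.12 .
\end{align*}
So Lemma \ref{lseries} applies, and $\Phi>D^k/(4\,k!)$.

On the other hand $b\leq2^{3-k}G\leq D$, and
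$$k!\,(k-1)!^2\leq2k^{3(k-2)}\leq2D^{k-2}.$$
Thus (\ref{upper}) gives $|\Phi|\leq D^k/(4\,k!)$, a contradiction.
\end{proof}

The next corollary completes the proof of the Main Theorem, since split bundles have no inner cohomology.

\begin{corollary}
For $n\geq44$, the least rank of a non-split bundle without inner cohomology on $\Q_n$ is $n$ if $n$ is even, and $n-1$ if $n$ is odd.
\end{corollary}

\begin{proof}
For even $n$ the lower bound is Theorem \ref{teven}, and it is attained by $\sP_n$.

Let $n$ be odd, and let $\E$ be without inner cohomology and of rank less than $n-1$. The sequence
$$0\to\E(-1)\to\E\to\E_{|\Q_{n-1}}\to0$$
shows that the restriction to a smooth hyperplane section has no inner cohomology. By Theorem \ref{teven} this restriction splits. So $H^1(\E(t-1))\to H^1(\E(t))$ is surjective for all $t$. These groups vanish for $t\ll0$, hence $H^1_*(\E)=0$. An isomorphism $\bigoplus\sO_{\Q_{n-1}}(t_i)\to\E_{|\Q_{n-1}}$ therefore lifts to a map $\bigoplus\sO(t_i)\to\E$. Its determinant is a non-zero constant, so $\E$ splits.

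Finally, still for odd $n$, let $p:\Q_n\to\mathbb P^n$ be the projection from a point outside the quadric. A null correlation bundle on $\mathbb P^n$ pulls back to the homology of a monad
$$0\to\sO(-1)\to\sO^{n+1}\to\sO(1)\to0 .$$
This bundle has rank $n-1$, has no inner cohomology, and has $H^1_*\neq0$.
\end{proof}

Thus the theorem of Mohan Kumar, Peterson and Rao holds unchanged on $\Q_n$ for $n\geq44$, and it fails for $n=4,5,6,10$. These four dimensions are exactly those with $n\geq4$ in the list of non-big spinor bundles of \cite{LMS}. We have not excluded further exceptions with $7\leq n\leq43$, $n\neq10$. By Theorems \ref{tone} and \ref{thalf} and duality, a bundle giving such an exception must have rank at least $\lfloor n/2\rfloor$, and both its $H^1_*$ and its $H^{n-1}_*$ must be non-zero.

\end{document}
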